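# A short proof that deciding twin-width at most 4 is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergé, Bonnet and Déprés proved that deciding whether an $N$-vertex graph has twin-width at most 4 is NP-complete, and that it cannot be done in time $2^{o(N/\log N)}$ unless the Exponential-Time Hypothesis (ETH) fails. We give a short, self-contained proof of both statements. It uses one gadget, an ordinary graph on 63 vertices, and two lemmas about it. The times at which the copies of the gadget open form a solution to an NP-hard system of inequalities.

## 1. Introduction

Let $G$ be a graph. Two distinct parts of a partition of $V(G)$ are joined by a *red edge* if $G$ has both an edge and a non-edge between them. The *width* of the partition is the maximum red degree of a part. A *$d$-sequence* is a sequence of partitions of width at most $d$ that starts with the singletons at time $0$, merges two parts at each time step, and ends with one part. The *twin-width* $\operatorname{tww}(G)$, introduced by Bonnet, Kim, Thomassé and Watrigant [4], is the least $d$ for which $G$ has a $d$-sequence.

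**Theorem 1** (Bergé, Bonnet and Déprés [2]). *Deciding whether a graph has twin-width at most 4 is NP-complete. Unless the ETH fails, no algorithm decides it on $N$-vertex graphs in time $2^{o(N/\log N)}$.*

**Previous work.** Twin-width at most 1 can be recognized in polynomial time [3], and even in linear time [1]. The cases 2 and 3 are listed as open in [5]. Recent work on computing twin-width [5, 6] cites [2] for hardness, and I know of no other proof of Theorem 1.

The proof in [2] has more than twenty lemmas in its arXiv version. It builds propagation, AND, OR, variable and clause gadgets out of "fences", some of them nested. The fences have prescribed red edges, so a separate reduction is needed to simulate red edges in ordinary graphs. That reduction turns each fence into more than $10^9$ vertices.

**What is new.** The contribution is a simpler proof of the full theorem.

* The basic gadget is an ordinary graph, and a short induction shows that it resists contraction. No simulation of red edges is needed.
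* We encode inequalities between contraction times instead of a Boolean circuit. One device, a vertex attached to five gadgets, handles both variables and clauses.

The same proof works for every fixed bound $d\ge4$ and for graphs of bounded degree (Section 7). For $d=4$, the bounded-degree version was already noted in [2].

Two ideas are taken from [2]: chaining gadgets into wires that force one contraction to wait for another, and folding paths of logarithmic length onto a binary tree. No result of [2] is used. The only external facts we need are that 3-SAT is NP-hard and that, under the ETH, 3-SAT with $n$ variables and $m$ clauses has no $2^{o(n+m)}$-time algorithm [8].

## 2. Systems of inequalities

A *system* consists of real unknowns, called *events*, and *constraints* of the two forms

$$\min(x_1,x_2)<z \qquad\text{and}\qquad z<\max(x_1,x_2,x_3).$$

The events in a constraint need not be distinct. The *size* of a system is the number of events plus the number of constraints. Such ordering problems are relatives of Betweenness [9, 7]. We prove the following.

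**Proposition 2.** *Given a system of size $M\ge2$, one can construct in polynomial time a graph $G$ with $O(M\log M)$ vertices such that $\operatorname{tww}(G)\le4$ if and only if the system has a solution.*

*Proof of Theorem 1 from Proposition 2.* A 4-sequence is a polynomial-time checkable certificate, so the problem is in NP.

Given a 3-CNF formula with $n$ variables and $m$ clauses, take one event for each of the $2n$ literals and one further event $r$. Impose

$$\min(v,\bar v)<r \ \text{ for each variable } v,\qquad r<\max(\ell_1,\ell_2,\ell_3)\ \text{ for each clause } \ell_1\vee\ell_2\vee\ell_3 .$$

A satisfying assignment gives a solution: put $r$ at $0$, true literals at $1$, and false literals at $-1$. Conversely, in any solution the literals larger than $r$ meet every clause and include no complementary pair, so the formula is satisfiable.

The system has size $M=O(n+m)$. Its graph has $N=O(M\log M)$ vertices, so $N/\log N=O(n+m)$. Both hardness claims follow. ∎

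## 3. The cell

A vertex other than $u$ and $v$ *distinguishes* $u$ and $v$ if it is adjacent to exactly one of them. A set distinguishes $u$ and $v$ if each of its vertices does. We use the following observation repeatedly.

> **(★)** In a partition of width at most 4, two vertices that are distinguished by a set meeting at least six parts lie in different parts.

Indeed, a part containing both vertices would have a red edge to every other part that meets the set, and there are at least five of these.

A *cell* has 63 vertices, arranged in a row of seven consecutive *rounds*. Each round consists of six *plain* vertices followed by three *markers*, with the following *types*:

$$\underbrace{0\ \ 0\ \ 1\ \ 2\ \ 3\ \ 4}_{\text{plain}}\quad \underbrace{1\ \ 2\ \ 3}_{\text{markers}}$$

To define the edges, first make two vertices adjacent when their types differ by at most 1. Then *flip* (complement) the adjacency of every pair whose later vertex is a marker.

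Let $S_j$ be the set of the six plain vertices of round $j$, and let $a_j,b_j$ be its two vertices of type 0. The vertices $a_1,\dots,a_7$ are the *inputs* of the cell. For $i=1,2,3$, let $Z_i$ be the set of the seven markers of type $i$. The cell has three properties.

**(C1)** *Two vertices of $S_j$ of different types are distinguished by some $Z_i$.*

Before the flips, the types $0,1,2,3,4$ are adjacent to the marker types $\{1\},\{1,2\},\{1,2,3\},\{2,3\},\{3\}$ respectively, and these five sets are distinct. Each marker is then flipped with all of $S_j$ or with none of it.

**(C2)** *Two vertices of $Z_i$ are distinguished by some $S_j$.*

Some $S_j$ lies between the two markers in the row. It is flipped with the later one and not with the earlier one.

**(C3)** *Two vertices of the same type are not distinguished by any vertex that follows both in the row. There is no edge between types 0 and 4.*

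Both statements are immediate from the definition.

Suppose a cell $F$ is an induced subgraph of $G$, and fix a 4-sequence of $G$. The *opening time* $\tau(F)$ is the first time at which some pair $a_j,b_j$ of $F$ lies in one part.

**Lemma 3.** *At every time $t\le\tau(F)$, the cell $F$ meets at least six parts.*

*Proof.* We show by induction that at every time $t<\tau(F)$, each $Z_i$ meets seven parts. This holds at time 0.

Suppose it holds at time $t-1$, where $t<\tau(F)$. One merge later, at time $t$, each $Z_i$ still meets at least six parts. By (★) and (C1), vertices of $S_j$ of different types lie in different parts at time $t$. So do $a_j$ and $b_j$, since $t<\tau(F)$. Hence every $S_j$ meets six parts. By (★) and (C2), each $Z_i$ meets seven parts at time $t$.

Finally, $Z_1$ meets seven parts at time $\tau(F)-1$, and hence at least six at time $\tau(F)$. ∎

Call a cell *fresh* in a partition if its vertices are singleton parts with no red edges.

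**Lemma 4.** *Let $F$ be a fresh cell. Suppose that each vertex outside $F$ is adjacent to all of $F$, to none of $F$, or to exactly the inputs of $F$. Suppose that the vertices of the last kind, if there are any, lie in one part $P$. Then $F$ can be merged into one part so that, throughout, the parts inside $F$ have red degree at most 4, and no red edge leaves $F$ except for at most one to $P$.*

*Proof.* Since $F$ is fresh, all vertices of an outside part have the same neighbours in $F$.

Sweep the row from left to right, merging each vertex into the part formed by the earlier vertices of its type. (This is the standard way to contract a graph of small linear clique-width; compare [4].) The swept vertices form at most five parts $B_0,\dots,B_4$, one for each type. By (C3), unswept vertices have no red edges, and $B_0B_4$ is not red. All inputs have type 0, so the only red edge that can leave $F$ is $B_0P$. Thus each $B_i$ has red degree at most 4.

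After the sweep, merge the five parts in any order. From the first such merge on, $F$ has at most four parts, and only the one containing $B_0$ can have a red edge leaving $F$. ∎

## 4. The construction

Let $X$ be a cell or a single vertex, and let $F$ be another cell. We say that $X$ *feeds* $F$, written $X\to F$, if we add all edges between $X$ and the inputs of $F$. We write $X\bowtie F$ if we add all edges between $X$ and the whole of $F$.

**Events, hubs and switches.** For each event, create a cell, which we identify with the event. For each constraint, create one vertex, its *hub*, and five cells, its *switches*. The hub feeds the five switches. Each switch is assigned two events, its *source* and its *target*:

| constraint | sources of $s_1,\dots,s_5$ | targets of $s_1,\dots,s_5$ |
|---|---|---|
| $\min(x_1,x_2)<z$ | $x_1,x_1,x_2,x_2,x_2$ | $z,z,z,z,z$ |
| $z<\max(x_1,x_2,x_3)$ | $z,z,z,z,z$ | $x_1,x_2,x_3,x_3,x_3$ |

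In both cases, the constraint says that some source is smaller than some target.

**An auxiliary tree.** For each event, take a two-node tree consisting of a root and one leaf, the event. For each constraint, take the binary tree $(((s_1,s_2),s_3),(s_4,s_5))$ whose leaves are its switches. This tree has four internal nodes, three of which are parents of switches.

Make the roots of all these small trees the leaves of a balanced binary tree. The resulting tree $T$ has maximum degree at most 3 and height $O(\log M)$, and every event is an only child. The tree $T$ is not part of $G$.

**Wires.** For each switch $s$, with source $e$ and target $f$, add two chains of new cells:

$$e\to \underbrace{c_1\to\dots\to c_k}_{\text{in-wire of } s}\bowtie s\to \underbrace{c'_1\to\dots\to c'_l}_{\text{out-wire of } s}\to f .$$

The in-wire has one cell for each internal node of the path from $e$ to $s$ in $T$, in order. The out-wire corresponds in the same way to the path from $s$ to $f$. The node corresponding to a wire cell is its *home*.

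This completes $G$. It has $O(M\log M)$ vertices and can be built in polynomial time.

The idea is that a target must wait for its switch to open, and opening a switch costs the hub a red edge. The in-wires keep these red edges distinct until a source has opened, and the hub cannot afford all five.

## 5. A 4-sequence gives a solution

Fix a 4-sequence of $G$. We show that the opening times of the events solve the system.

If a cell $F$ feeds a cell $F'$, then $F$ distinguishes every pair $a_j,b_j$ of $F'$. So Lemma 3 and (★) give

$$F\to F' \quad\Longrightarrow\quad \tau(F)<\tau(F'). \tag{1}$$

Consider a constraint with hub $h$ and switches $s_1,\dots,s_5$. Let $g_i$ be the last cell of the in-wire of $s_i$. Choose $k$ so that $t=\tau(s_k)$ is largest. We claim that $\tau(g_i)<t$ for some $i$.

Suppose not, and consider the partition at time $t$. Each $s_i$ has opened, so it has an input $u_i$ that shares a part with a non-input of $s_i$. By Lemma 3, the cell $g_i$ meets at least six parts. It distinguishes $u_i$ from $h$ and from every $u_j$ with $j\ne i$. By (★), the vertices $h,u_1,\dots,u_5$ therefore lie in six different parts. But $h$ has a neighbour and a non-neighbour in the part of each $u_i$. So the part of $h$ has red degree at least 5, a contradiction.

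Take $i$ as in the claim. Applying (1) along the wires gives

$$\tau(\text{source of } s_i)<\tau(g_i)<\tau(s_k)<\tau(\text{target of } s_k).$$

Thus the constraint is satisfied.

## 6. A solution gives a 4-sequence

### Two moves

We proceed by moves. Between moves, every cell is either fresh or *collapsed*, meaning contained in one part. The parts outside the fresh cells are called *blocks*. Initially, the blocks are the hubs.

The *skeleton* is the graph on the blocks in which two blocks are adjacent if $G$ has an edge between them. It contains all red edges. The moves are:

* **Collapse** a fresh cell whose feeders, if any, all lie in one block, using Lemma 4. The cell becomes a new block.
* **Merge** two blocks that have the same neighbours in the fresh cells. This identifies two vertices of the skeleton, so it raises the degree of no other block.

Both moves leave all other fresh cells fresh. In a collapse, the only red edge that an outside part can gain corresponds to an edge of the new skeleton. So it suffices to reach a single part while keeping the maximum degree of the skeleton at most 4 after every move.

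### The schedule

To *run* a wire, first collapse its cells in order. Then, in the same order, *send* each cell *home*: merge it with the block of cells previously sent to the same node of $T$, if there are any.

To *fire* a switch, collapse it and run its out-wire. To *retire* a fired switch whose source is collapsed, run its in-wire, and then merge the switch with the previously retired switches of its constraint, if there are any.

Order the events by their values in a solution, breaking ties arbitrarily. For each event $e$ in turn:

1. Fire every unfired switch with target $e$.
2. Collapse $e$.
3. Retire every fired switch with source $e$.
4. One at a time, fire and immediately retire each remaining switch with source $e$.

### The moves are allowed

A switch or wire cell has only one feeder, which already lies in a block when the cell is collapsed. In step 2, the feeders of $e$ are the last cells of the out-wires to $e$. All of them have been sent to the parent of $e$, so they lie in one block. Hence all collapses are allowed.

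A switch has no neighbours in fresh cells when it is merged. The same holds for a wire cell when it is sent home, unless it is the last cell of an out-wire to a fresh event $f$. In that case its fresh neighbours are exactly the inputs of $f$, and its home is the parent of $f$.

Since $f$ is an only child, only wires from or to $f$ visit this node. While $f$ is fresh, no wire from $f$ has been run. So, until $f$ is collapsed, all cells sent to this node have the same fresh neighbours, and afterwards they have none. Hence all merges are allowed.

### The skeleton has maximum degree at most 4

Between runs of wires, every skeleton edge either follows an edge of $T$ or joins a hub to a block of its switches. Therefore:

* the block at an internal node of $T$ has degree at most 3;
* a collapsed event or a collapsed, unretired switch has degree at most 2;
* the block of retired switches of a constraint has degree at most 4, since its only possible neighbours are the hub and the blocks at the three parents.

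During a run, the wire cells that are collapsed but not yet home form a path, and each has degree at most 2. The path adds one edge at the event or switch where the wire starts, or else at the home of the cell most recently sent home. It adds at most one more, at the event or unretired switch where the wire ends. These degrees therefore stay at most 4.

It remains to check the hubs. The degree of a hub is the number of blocks that contain its collapsed switches.

* **Constraint $\min(x_1,x_2)<z$.** Before the turn of $z$, its switches are fired only in step 4 and are retired at once, so the hub has degree at most 2. One of $x_1,x_2$ precedes $z$, so at least two switches are retired before the turn of $z$. From then on, two of the five switches share a block, and the degree is at most 4.

* **Constraint $z<\max(x_1,x_2,x_3)$.** Some switch has a target that comes after $z$. It is not fired before step 4 of the turn of $z$, so until then the hub has degree at most 4. When that step begins, all fired switches of the constraint have been retired. From then on, the degree is at most 2.

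### Finishing

After the last turn, every switch is retired and no cell is fresh, so any merge is allowed.

For each constraint, merge the hub into the block of its switches. Then merge into this block, one at a time, the blocks at the four internal nodes of the constraint's small tree, taking its root last. Before the last merge, the neighbours of the growing block are among these four blocks. After it, the block has at most one neighbour.

The skeleton is now a subgraph of $T$. Repeatedly merge a block of degree 1 with its neighbour, which increases no degree. Finally, merge any remaining isolated blocks.

This gives a 4-sequence of $G$, and completes the proofs of Proposition 2 and Theorem 1. ∎

## 7. Two extensions

**Bounded degree.** Before constructing $G$, replace each event $e$ by copies $e_1,\dots,e_k$, one for each of its occurrences in the constraints. Number the occurrences to the right of "$<$" before those to the left. Add the constraints $e_i<e_{i+1}$, written as $\min(e_i,e_i)<e_{i+1}$. The size of the system remains $O(M)$.

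A solution of the old system gives one of the new system by a small perturbation. Conversely, given a solution of the new system, give $e$ a value that is at least that of each right-hand copy and at most that of each left-hand copy. No left-hand side increases and no right-hand side decreases, so the old system is solved.

Each event now lies in at most three constraints, so at most 15 wires start or end at it. Hence Theorem 1 holds for graphs of bounded maximum degree.

**Every fixed bound $d\ge4$.** Theorem 1 and its bounded-degree version hold with any fixed $d\ge4$ in place of 4. Observation (★) holds for width $d$ with $d+2$ in place of six. Make two changes to the construction.

* Give a cell $d+3$ rounds, with plain types $0,0,1,\dots,d$ and marker types $1,\dots,d-1$. The sets $\{i-1,i,i+1\}\cap\{1,\dots,d-1\}$ for $0\le i\le d$ are distinct, and there is no edge between types $0$ and $d$. The proofs of Lemmas 3 and 4 then give $d+2$ parts and red degree at most $d$, respectively.

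* Give each constraint $d+1$ switches, repeating the last source and target. Use for its small tree any full binary tree on these switches in which no switch is a child of the root. It has $d$ internal nodes, at most $d-1$ of which are parents of switches.

In Section 5, the contradiction is now a hub of red degree at least $d+1$. In Section 6, hubs and blocks containing retired switches have degree at most $d$, and all other blocks still have degree at most 4.

## References

[1] J. Ahn, H. Jacob, N. Köhler, C. Paul, A. Reinald and S. Wiederrecht. Twin-width one. *STACS 2025*, LIPIcs 327, 6:1–6:19.

[2] P. Bergé, É. Bonnet and H. Déprés. Deciding twin-width at most 4 is NP-complete. *ICALP 2022*, LIPIcs 229, 18:1–18:20. Full version: arXiv:2112.08953, December 2021.

[3] É. Bonnet, E. J. Kim, A. Reinald, S. Thomassé and R. Watrigant. Twin-width and polynomial kernels. *Algorithmica* 84, 2022.

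[4] É. Bonnet, E. J. Kim, S. Thomassé and R. Watrigant. Twin-width I: tractable FO model checking. *Journal of the ACM* 69(1), 3:1–3:46, 2022.

[5] T. Depian, R. Ganian, J. Greilhuber, M. Gründel and S. Wietheger. A uniform algorithm for Strict NP on bounded-treedepth graphs. arXiv:2610.06561, 2026.

[6] R. Ganian and M. Rocton. Computing twin-width via treedepth and vertex integrity. arXiv:2606.20331, 2026.

[7] W. Guttmann and M. Maucher. Variations on an ordering theme with constraints. *IFIP TCS 2006*.

[8] R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences* 63(4), 512–530, 2001.

[9] J. Opatrny. Total ordering problem. *SIAM Journal on Computing* 8(1), 111–114, 1979.
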